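\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PCFh}{PCF$_{\mathsf H}$\xspace}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sg}{\mathcal S}
\newcommand{\zero}{\mathbf 0}
\newcommand{\su}{\mathbf S}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\ifz}[4]{\mathsf{if}(#1,#2,#3.\,#4)}
\newcommand{\fix}[2]{\mathsf{fix}\,#1.\,#2}
\newcommand{\ch}{\mathsf{choose}}
\newcommand{\sub}[2]{\{#1:=#2\}}
\newcommand{\pl}[1]{\langle #1\rangle}
\newcommand{\fs}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\emp}{[\,]}
\newcommand{\ab}{\mathsf{abs}}
\newcommand{\na}{\mathsf{nat}}
\newcommand{\tO}{\mathbb O}
\newcommand{\tS}{\mathbb S}
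\newcommand{\cm}{\mathfrak m}
\newcommand{\cn}{\mathfrak n}
\newcommand{\cg}{\mathfrak g}
\newcommand{\ck}{\mathfrak k}
\newcommand{\cd}{\mathfrak d}
\newcommand{\co}{\mathfrak o}
\newcommand{\rB}{\mathtt B}
\newcommand{\rZ}{\mathtt{I0}}
\newcommand{\rS}{\mathtt{IS}}
\newcommand{\rF}{\mathtt F}
\newcommand{\rC}{\mathtt C}
\newcommand{\Gen}{\mathsf G}
\newcommand{\Chk}{\mathsf K}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\iI}{{i\in I}}
\newcommand{\rl}[3]{\dfrac{#2}{#3}\;\texttt{#1}}

\title{Exact Costs for All Typings in Hybrid PCF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The calculus \PCFh passes arguments by value and unfolds recursion by name.
Barenbaum, Kesner, and Milicich gave it a non-idempotent intersection type
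system $\HH$, whose counters are exact evaluation costs when the term is
\emph{closed} and the derivation is \emph{tight}.

We remove both restrictions. We define a variant $\Sg$ of $\HH$ in which
\emph{every} judgment is exact: a term has a typing with a given counter if and
only if, placed in a context determined by the typing, it can be evaluated at
exactly that cost plus a constant. The contexts may use erratic choice. The same
experiments characterize explicit classes of typings of $\HH$, and the empty
context gives back the tight theorem. We deduce that $\Sg$ is \emph{fully
abstract} for cost equivalence in such contexts, even if only the total number of
steps is observed. Finally, we prove the conjecture that inhabitation in $\HH$ is
decidable, and show that the problem is NP-complete.
\end{abstract}

\section{Introduction}

The cost of a program depends on how it is evaluated. Call-by-value (CBV) pays
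for an argument once, whereas call-by-name (CBN) pays at each
use~\cite{Plotkin75}. For a complete program, the cost is a number of steps. A
function or an open term has no single cost, since the work it does depends on
what its environment supplies and demands. We ask whether a type system can
describe these costs exactly, and record nothing else, in a language with numbers
and recursion.

\paragraph{Non-idempotent intersection types.}
These systems assign to a term a multiset of types, with one element for each
use~\cite{Gardner94,deCarvalho18,Ehrhard12}. A derivation carries a
\emph{counter}, which bounds the length of evaluation. To obtain an equality one
usually keeps only the \emph{tight} derivations~\cite{AGK20}. These say little
about a term as a component of larger programs. For instance, all closed
abstractions have the same tight typing.

\paragraph{\PCFh and system $\HH$.}
Barenbaum, Kesner, and Milicich~\cite{BKM24} study \PCFh, an untyped version of
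PCF~\cite{Plotkin77} with CBV application and CBN fixed points. The counters of
their system $\HH$ are multisets $\cm$ of rule names. Their main result concerns
a closed term $t$ and has two parts. First, $t$ is typable if and only if it
evaluates to a value, and every counter bounds the number of steps. Second, $t$
has the tight typing $\vdash^{\cm}t:\emp^\nu$ if and only if it evaluates to a
value of nature $\nu$ by steps whose names form $\cm$. They also conjecture that
inhabitation is decidable in this setting.

\paragraph{A note on observers.}
The terms that we measure are ordinary terms of \PCFh. The contexts that measure
them, called \emph{observers}, may also use erratic choice $t\oplus s$.
Example~\ref{ex:choice} shows that our characterizations fail without it. The
result on inhabitation does not involve choice.

\paragraph{Related work.}
Exact bounds through tightness are known for open CBV~\cite{AG18}, for a
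framework subsuming CBN and CBV~\cite{KV22}, and, recently, for useful
CBV~\cite{BKM26}. Upper bounds are known for pattern matching~\cite{AKR24}.
De Carvalho~\cite{deCarvalho18} also recovers the cost of applying one normal
$\lambda$-term to another by minimizing over their types.

Comparing terms by their cost in all contexts goes back to Sands~\cite{Sands98}.
Ghica~\cite{Ghica05} gives a game model that is fully abstract for such a
comparison, in a language with state. Laird, Manzonetto, McCusker, and
Pagani~\cite{LMMP13} count the steps of nondeterministic PCF in weighted
relational models, and prove adequacy. D\'iaz-Caro, Manzonetto, and
Pagani~\cite{DMP13} study a relational model of nondeterministic CBV, which is
adequate but not fully abstract for convergence. The closest results to ours are
\emph{interaction equivalence}~\cite{ALMV25} and \emph{interaction
improvement}~\cite{LMMV26}. They characterize the relational semantics of the CBN
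$\lambda$-calculus by counting, in a two-coloured calculus, only the steps in
which a term meets its context. We treat CBV with numbers and fixed points, and
we can count all steps without knowing to whom they belong.

Building a test from each point of a model is an idea of Bucciarelli, Carraro,
Ehrhard, and Manzonetto~\cite{BCEM11} and of Ehrhard, Pagani, and
Tasson~\cite{EPT18,ET19}. Our tests adapt those of~\cite{EPT18,ET19}, where
numbers are also freely duplicable data. Those works identify a point through a
coefficient of a power series of probabilities. We identify it through the cost
of one evaluation.

Inhabitation is undecidable for idempotent intersection
types~\cite{Urzyczyn99}. For non-idempotent types it is decidable in
CBN~\cite{BKR18}, and in CBV and the Bang Calculus~\cite{AGK23}. Dudenhefner and
Rehof~\cite{DR17} place the CBN problem in NP. As in these works, we search among
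normal inhabitants. Their calculi have neither conditionals nor fixed points.

\paragraph{Contributions.}
We introduce system $\Sg$, in which numerals have singleton types, and prove
three results.
\begin{enumerate}
\item \emph{Every typing is exact} (Theorem~\ref{thm:main}). An environment
  $\Theta$ on a finite set of variables and a type $a$ determine an observer $O$
  and a constant $\co$ such that $\Theta\vdash^{\cm}t:a$ holds if and only if
  $O\pl t$ has an evaluation of cost $\cm+\co$. Both conditions are also
  equivalent to a condition on the typings of $t$ in $\HH$. The tight theorem
  of~\cite{BKM24} is the case $O=\square$.
\item \emph{Full abstraction} (Theorem~\ref{thm:fa}). Two terms have the same
  costs under all observers if and only if they have the same typings and
  counters in $\Sg$. This remains true if costs and counters are replaced by
  their lengths. It is false for $\HH$ (Example~\ref{ex:H}).
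\item \emph{Inhabitation in $\HH$ is NP-complete} (Theorem~\ref{thm:inh}). This
  settles the conjecture of~\cite{BKM24}.
\end{enumerate}

\paragraph{Structure of the paper.}
Section~\ref{sec:calc} defines the calculus and its observers.
Section~\ref{sec:types} presents the type systems and proves the first two
results. Section~\ref{sec:inh} treats inhabitation. The routine inductions are in
the appendix. The only external result used is the NP-completeness of
3-\textsc{Partition}.

\section{The \PCFh calculus and its observers}\label{sec:calc}

We distinguish \defn{value variables} $x,y,z$, bound by abstractions and
conditionals, from \defn{recursion variables} $f$, bound by fixed points.
In~\cite{BKM24} this distinction is made in judgments rather than in terms. We
fix an infinite set of \defn{labels} $\ell$, one of which is called $\rC$.
\defn{Terms} and \defn{values} $w$ are given by:
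\begin{gather*}
t,s,u ::= x\mid f\mid\lambda x.t\mid t\,s\mid\zero\mid\su(t)\mid\ifz tsxu
  \mid\fix ft\mid\ch(\ell_i.\,t_i)_\iI\\
w ::= \lambda x.t\mid p\qquad\qquad p ::= x\mid\zero\mid\su(p)
\end{gather*}
Index sets are finite and may be empty. Terms are taken up to
$\alpha$-conversion, and bound variables are chosen fresh. A term is \defn{pure}
if it contains no $\ch$, so the pure terms are those of \PCFh. A closed value,
written $v$, is an abstraction or a \defn{numeral} $\num n=\su^n(\zero)$. Its
\defn{nature} $\nu$ is $\ab$ or $\na$ accordingly. The \defn{root steps} are:
\begin{gather*}
(\lambda x.t)\,w\mapsto_{\rB}t\sub xw\qquad
\ifz\zero sxu\mapsto_{\rZ}s\qquad
\ifz{\su(p)}sxu\mapsto_{\rS}u\sub xp\\
\fix ft\mapsto_{\rF}t\sub f{\fix ft}\qquad
\ch(\ell_i.\,t_i)_\iI\mapsto_{\ell_j}t_j\quad(j\in I)
\end{gather*}
A \defn{step} is a root step inside a context $E$. It is \defn{leftmost} if this
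context has the form $L$:
\begin{align*}
E&::=\square\mid E\,t\mid t\,E\mid\su(E)\mid\ifz Esxu\\
L&::=\square\mid L\,t\mid w\,L\mid\su(L)\mid\ifz Lsxu
\end{align*}
On closed pure terms this is the reduction of~\cite{BKM24}. Open terms are
reduced only in Section~\ref{sec:inh}.

A \defn{counter} $\cm$ is a finite multiset of labels and of names among
$\rB,\rZ,\rS,\rF$. Its \defn{length} $\#\cm$ is its cardinality. For closed $t$,
we write $t\Downarrow^{\cm}$, and call $\cm$ a \defn{cost} of $t$, if some
sequence of steps from $t$ to a value has $\cm$ as its multiset of names. We use
the abbreviations
\[
t\oplus s:=\ch(\rC.\,t,\ \rC.\,s)\qquad\Omega:=\fix ff\qquad
s;u:=(\lambda z.u)\,s\quad(z\text{ fresh}),
\]
where ``;'' associates to the right. An \defn{observer} $O$ is a term with one
hole, all of whose choices have the form $\oplus$. The plugging $O\pl t$ may
capture variables.

\begin{lemma}[Decomposition]\label{lem:dec}
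A term that is not a value can be written in exactly one way as $L\pl r$, where
$r$ is one of the following:
\begin{enumerate}
\item a \defn{redex}: $(\lambda x.t)\,w$, $\ifz\zero sxu$, $\ifz{\su(p)}sxu$, a
  fixed point, or a choice;
\item a \defn{query}: $x\,w$, $f$, or $\ifz xszu$;
\item an \defn{error}: $\zero\,w$, $\su(p)\,w$, $\su(\lambda x.t)$, or
  $\ifz{\lambda x.t}szu$.
\end{enumerate}
No value has this form.
\end{lemma}
\begin{proof}
By induction on the term. Consider the two sides of an application, the argument
of a successor, or the guard of a conditional. If one of these is not a value,
the hole must lie in the first such subterm, and the induction hypothesis (IH)
applies. Otherwise $L$ can only be $\square$, and the three lists enumerate the
remaining terms that are not values.
\end{proof}

\section{A Fully Abstract Quantitative Type System for \PCFh}\label{sec:types}

Section~\ref{sec:systems} recalls $\HH$ and defines $\Sg$.
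Section~\ref{sec:props} treats closed terms first, then constructs the tests, and
ends with the two main theorems.

\subsection{The Type Systems $\HH$ and $\Sg$}\label{sec:systems}

\paragraph{System $\HH$.}
The \defn{multitypes} $T,R$, the $\na$-multitypes $N$, and the \defn{optional
multitypes} $U$ of~\cite{BKM24} are given by:
\[
T,R::=[U_i\to T_i]^{\ab}_\iI\mid N\qquad N::=[\tau_i]^{\na}_\iI\qquad
\tau::=\tO\mid\tS(N)\qquad U::=\bot\mid T
\]
Brackets denote multisets. The sum of two multitypes is their multiset union, and
is defined only if they have the same nature. Its \defn{unit} is $\bot$. The
relation $\lhd$ consists of the pairs $T\lhd T$ and $\bot\lhd\emp^\nu$.

An \defn{environment} $\Theta,\Delta$ maps value variables to optional multitypes
and recursion variables to \defn{families}, that is, multisets $\fs{R_i}_\iI$ of
multitypes. It thus combines the two contexts of~\cite{BKM24}. Outside a finite
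\defn{domain}, its entries are the unit or the empty family. Environments are
added pointwise, and the notation $\Theta,x:U$ presupposes $x\notin\dom\,\Theta$.
We omit the empty environment $\varnothing$, and counters that play no role. A
rule applies only if the sums in it are defined. The following rules will be
shared by both systems:
\begin{gather*}
\rl{var}{}{x:T\vdash^{\emp}x:T}\qquad
\rl{rec}{}{f:\fs T\vdash^{\emp}f:T}\\[1ex]
\rl{abs}{(\Theta_i,x:U_i\vdash^{\cm_i}t:T_i)_\iI}
 {\sum_i\Theta_i\vdash^{\sum_i\cm_i}\lambda x.t:[U_i\to T_i]^{\ab}_\iI}\qquad
\rl{ch}{\Theta\vdash^{\cm}t_j:T\quad j\in I}
 {\Theta\vdash^{[\ell_j]+\cm}\ch(\ell_i.\,t_i)_\iI:T}\\[1ex]
\rl{app}{\Theta_1\vdash^{\cm_1}t:[U\to T]^{\ab}\quad U\lhd R\quad
 \Theta_2\vdash^{\cm_2}s:R}{\Theta_1+\Theta_2\vdash^{[\rB]+\cm_1+\cm_2}t\,s:T}\\[1ex]
\rl{fix}{\Theta,f:\fs{R_i}_\iI\vdash^{\cm}t:T\quad
 (\Theta_i\vdash^{\cm_i}\fix ft:R_i)_\iI}
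 {\Theta+\sum_i\Theta_i\vdash^{[\rF]+\cm+\sum_i\cm_i}\fix ft:T}
\end{gather*}
Rule \texttt{ch} is our only addition to $\HH$, and it is never used for pure
terms. We say that it \defn{selects} $\ell_j$. The rules of $\HH$ for numbers
follow. An empty sum in \texttt{succ} stands for $\emp^{\na}$.
\begin{gather*}
\rl{zero}{}{\vdash^{\emp}\zero:[\tO]^{\na}_\iI}\qquad
\rl{succ}{\Theta\vdash^{\cm}t:\sum_\iI N_i}
 {\Theta\vdash^{\cm}\su(t):[\tS(N_i)]^{\na}_\iI}\\[1ex]
\rl{if0}{\Theta_1\vdash^{\cm_1}t:[\tO]^{\na}\quad\Theta_2\vdash^{\cm_2}s:T}
 {\Theta_1+\Theta_2\vdash^{[\rZ]+\cm_1+\cm_2}\ifz tsxu:T}\\[1ex]
\rl{ifS}{\Theta_1\vdash^{\cm_1}t:[\tS(N)]^{\na}\quad U\lhd N\quad
 \Theta_2,x:U\vdash^{\cm_2}u:T}
 {\Theta_1+\Theta_2\vdash^{[\rS]+\cm_1+\cm_2}\ifz tsxu:T}
\end{gather*}

\paragraph{System $\Sg$.}
A context can count the calls to a function that it supplies, by making each call
expensive. It cannot count the inspections of a numeral in this way. Moreover, a
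numeral can replace an abstraction that is never called. The types of $\Sg$ (for
\emph{singleton}) reflect these facts:
\[
a,b,c,d::=n\mid[a_i\to b_i]_\iI\qquad(n\in\mathbb N).
\]
Multisets are added by union, and $n+n=n+\emp=\emp+n=n$. All other sums are
undefined. The \defn{unit} is $\emp$. The preorder $\le$ is defined inductively
by
\[
n\le n,\qquad n\le\emp,\qquad
[a_i\to b_i]_\iI\le[a_i'\to b_i']_\iI\ \text{ if }a_i'\le a_i
\text{ and }b_i\le b_i'\text{ for all }i.
\]
Environments are defined as above, over these types. We write $\Theta\le\Theta'$
if $\Theta(x)\le\Theta'(x)$ for each $x$ and, for each $f$, we can write
$\Theta(f)=\fs{a_i}_\iI$ and $\Theta'(f)=\fs{a_i'}_\iI$ with $a_i\le a_i'$. Thus
$\Theta\le\varnothing$ says that the domain of $\Theta$ consists of value
variables with numerical types, and $\varnothing\le\Theta$ forces
$\Theta=\varnothing$.

System $\Sg$ has the six shared rules, in which $T,R,U$ now range over the types
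of $\Sg$, natures are erased, and $\lhd$ is equality. Its other rules are:
\begin{gather*}
\rl{zero}{}{\vdash^{\emp}\zero:0}\qquad
\rl{succ}{\Theta\vdash^{\cm}t:n}{\Theta\vdash^{\cm}\su(t):n+1}\qquad
\rl{sub}{\Theta\le\Theta'\quad\Theta'\vdash^{\cm}t:a'\quad a'\le a}
 {\Theta\vdash^{\cm}t:a}\\[1ex]
\rl{if0}{\Theta_1\vdash^{\cm_1}t:0\quad\Theta_2\vdash^{\cm_2}s:a}
 {\Theta_1+\Theta_2\vdash^{[\rZ]+\cm_1+\cm_2}\ifz tsxu:a}\qquad
\rl{ifS}{\Theta_1\vdash^{\cm_1}t:n+1\quad\Theta_2,x:n\vdash^{\cm_2}u:a}
 {\Theta_1+\Theta_2\vdash^{[\rS]+\cm_1+\cm_2}\ifz tsxu:a}
\end{gather*}
We write $\vdash_\HH$ and $\vdash_\Sg$ when the system matters. The \defn{empty
types} are $\emp^{\ab}$ and $\emp^{\na}$ in $\HH$, and $\emp$ in $\Sg$.

\paragraph{Relating the two systems.}
Each type $a$ of $\Sg$ determines two sets of multitypes of $\HH$, one for use as
an input and one for use as an output:
\begin{align*}
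\In(n)&=\{N\mid{}\vdash_\HH\num n:N\}\\
\In([a_i\to b_i]_\iI)&=\{[R_i\to T_i]^{\ab}_\iI\mid R_i\in\Out(a_i),\ T_i\in\In(b_i)\}\\
\In^?(a)&=\{U\mid U\lhd R\text{ for some }R\in\In(a)\}\\
\Out(0)&=\{[\tO]^{\na}\}\\
\Out(n+1)&=\{[\tS(N)]^{\na}\mid N\in\Out(n)\}\\
\Out(\emp)&=\{\emp^{\ab},\emp^{\na}\}\\
\Out([a_i\to b_i]_\iI)&=\{[U_i\to T_i]^{\ab}_\iI\mid U_i\in\In^?(a_i),\ T_i\in\Out(b_i)\}
\quad(I\neq\varnothing)
\end{align*}
We write $\Delta\in\In(\Theta)$ if $\Delta(x)\in\In^?(\Theta(x))$ for each $x$
and, whenever $\Theta(f)=\fs{c_i}_\iI$, we have $\Delta(f)=\fs{R_i}_\iI$ with
$R_i\in\In(c_i)$.

\subsection{Properties of $\HH$ and $\Sg$}\label{sec:props}

A statement that names no system holds in both. Lemmas~\ref{lem:basic}
to~\ref{lem:sr} follow the pattern of~\cite{BKM24} and are proved in
Appendix~\ref{app:types}.

\begin{lemma}[Basic Properties]\label{lem:basic}\leavevmode
\begin{enumerate}
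\item \emph{(Relevance)} Let $\Theta\vdash^{\cm}t:T$. Every label of $\cm$ occurs
  in $t$. In $\HH$, $\dom\,\Theta\subseteq\fv(t)$. In $\Sg$, each variable of
  $\dom\,\Theta\setminus\fv(t)$ is a value variable with a numerical type, and
  can be deleted from $\Theta$.
\item \emph{(Monotonicity)} In $\Sg$, if $\Theta_i\le\Theta_i'$ for all $i$ and
  $\sum_i\Theta_i$ is defined, then $\sum_i\Theta_i'$ is defined and
  $\sum_i\Theta_i\le\sum_i\Theta_i'$.
\item \emph{(Inversion)} If $\Theta\vdash_\Sg^{\cm}t:a$, then some judgment
  $\Theta'\vdash^{\cm}t:a'$ with $\Theta\le\Theta'$ and $a'\le a$ has a
  derivation that does not end with \texttt{sub}. Unless $t$ is a variable,
  $\zero$, or a successor, we can take $a'=a$.
\item $\Omega$ and errors are untypable. The typings of $\num n$ have empty
  counters. Its types are $n$ and $\emp$ in $\Sg$, and are $\na$-multitypes in
  $\HH$.
\item A closed value of nature $\nu$ has exactly one empty type, namely
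  $\emp^\nu$ in $\HH$ and $\emp$ in $\Sg$, and has it only with the empty
  counter.
\end{enumerate}
\end{lemma}

In particular, $\Theta\vdash_\Sg x:a$ holds if and only if $\Theta\le(x:a)$.
Also, $\Theta\le\Theta_1+\Theta_2$ and $\Theta_2\le\varnothing$ imply
$\Theta\le\Theta_1$. We use these two facts without comment.

\subsubsection{Lemmas for Closed Terms}

In $\HH$ we let $\vdash^{\cm}v:\bot$ mean $\cm=\emp$. By
Lemma~\ref{lem:basic}(5), $\vdash^{\cm}v:U$ then holds if and only if
$\vdash^{\cm}v:R$ for some $R$ with $U\lhd R$.

\begin{lemma}[Value Splitting / Merging]\label{lem:split}
For a closed value $v$, the following are equivalent:
\begin{enumerate}
\item The sum $\sum_\iI U_i$ is defined and $\vdash^{\cm}v:\sum_\iI U_i$.
\item There are $\cm_i$ with $\cm=\sum_\iI\cm_i$ and $\vdash^{\cm_i}v:U_i$ for
  all $i$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Substitution / Anti-Substitution]\label{lem:subst}
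Let $v$ be a closed value, $q$ a closed term, and $x,f\notin\dom\,\Theta$.
\begin{enumerate}
\item $\Theta\vdash^{\cm}t\sub xv:T$ if and only if
  $\Theta,x:U\vdash^{\cm_1}t:T$ and $\vdash^{\cm_2}v:U$ for some $U$ and some
  $\cm_1+\cm_2=\cm$.
\item $\Theta\vdash^{\cm}t\sub fq:T$ if and only if
  $\Theta,f:\fs{R_i}_\iI\vdash^{\cm'}t:T$ and $(\vdash^{\cm_i}q:R_i)_\iI$ for
  some $(R_i)_\iI$ and some $\cm'+\sum_i\cm_i=\cm$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Subject Reduction / Expansion]\label{lem:sr}
Let $E\pl r$ be closed, with $r$ a redex. Then $\vdash^{\cm}E\pl r:T$ if and only
if $r\mapsto_\rho r'$ and $\vdash^{\cm'}E\pl{r'}:T$ for some $\rho,r',\cm'$ with
$\cm=[\rho]+\cm'$.
\end{lemma}

These lemmas extend the tight theorem of~\cite{BKM24} to $\Sg$ and to terms with
choices.

\begin{proposition}[Closed Terms]\label{prop:closed}
For a closed term $t$, in either system, $t\Downarrow^{\cm}$ if and only if
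$\vdash^{\cm}t:T$ for some empty type $T$. The evaluation can be chosen leftmost.
In $\HH$, the nature of $T$ is that of the value reached.
\end{proposition}
\begin{proof}
Given an evaluation, type its final value by Lemma~\ref{lem:basic}(5) and apply
Lemma~\ref{lem:sr} backwards along it. For the converse, use induction on
$\#\cm$. If $t$ is a value, then $\cm=\emp$ by Lemma~\ref{lem:basic}(5).
Otherwise $t=L\pl r$ as in Lemma~\ref{lem:dec}. The term $r$ is closed, and it is
typable because every rule for a constructor of $L$ types the subterm containing
the hole. So $r$ is a redex. Lemma~\ref{lem:sr} gives a leftmost step that
removes its own name from $\cm$, and the IH applies.
\end{proof}

\subsubsection{Lemmas for Tests}

For each type $a$ of $\Sg$ we define a closed value $\Gen_a$, its
\defn{generator}, and a context $\Chk_a$, its \defn{checker}:
\begin{gather*}
\Gen_n=\num n\qquad
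\Gen_{[a_i\to b_i]_\iI}=\lambda y.\,\ch\bigl(\ell_i.\,(\Chk_{a_i}\pl y;\Gen_{b_i})\bigr)_\iI\\
\Chk_{\emp}=\square\qquad\Chk_0=\ifz\square\zero z\Omega\qquad
\Chk_{n+1}=\ifz\square\Omega z{\Chk_n\pl z}\\
\Chk_{[a_1\to b_1,\dots,a_k\to b_k]}=
\bigl(\lambda y.\,\Chk_{b_1}\pl{y\,\Gen_{a_1}};\dots;\Chk_{b_k}\pl{y\,\Gen_{a_k}};\zero\bigr)\,\square
\qquad(k\ge1)
\end{gather*}
Each occurrence of a generator receives fresh labels, so the labels in a test are
pairwise distinct. The overheads of the tests are the counters
\begin{gather*}
\cg_n=\ck_{\emp}=\emp\qquad\ck_n=n[\rS]+[\rZ]\qquad
\cg_{[a_i\to b_i]_\iI}=\textstyle\sum_i([\rB]+\ck_{a_i}+\cg_{b_i})\\
\ck_{[a_i\to b_i]_\iI}=[\rB]+\textstyle\sum_i([\rB,\rB]+\cg_{a_i}+\ck_{b_i})
\qquad(I\ne\varnothing).
\end{gather*}

A generator is meant to use each of its branches exactly once. Let $t$ have
pairwise distinct labels. A typing of $t$ is \defn{balanced} if its counter
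contains each label of $t$ exactly once. We write $\Theta\Vdash^{\cm}t:T$ if
there is a balanced typing whose counter, with the labels removed, is $\cm$. We
write $\Theta\Vdash^{\cm}t\dn$ if this holds for some empty type $T$. On pure
terms, $\Vdash$ coincides with $\vdash$.

Disjoint subterms have disjoint labels, and a counter mentions only labels of its
subject. Hence the conclusion of \texttt{app}, of \texttt{sub}, of \texttt{abs}
with one premise, or of a conditional rule whose unused branch is $\Omega$, is
balanced if and only if its premises are. Together with relevance and inversion,
this gives the following fact.
\begin{quote}
(Seq) $\Theta\Vdash^{\cm}(s;u):T$ if and only if $\Theta_1\Vdash^{\cm_1}s\dn$ and
$\Theta_2\Vdash^{\cm_2}u:T$, where $\cm=[\rB]+\cm_1+\cm_2$, and where
$\Theta=\Theta_1+\Theta_2$ in $\HH$ and $\Theta\le\Theta_1+\Theta_2$ in $\Sg$.
\end{quote}

\begin{lemma}[Generators and Checkers]\label{lem:test}
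Let the labels of $\Chk_a\pl t$ be pairwise distinct.
\begin{enumerate}
\item $\Theta\Vdash_\Sg^{\cm}\Gen_a:c$ if and only if $\cm=\cg_a$,
  $\Theta\le\varnothing$, and $a\le c$.
\item $\Theta\Vdash_\Sg^{\cm}\Chk_a\pl t\dn$ if and only if $\cm=\ck_a+\cm'$ and
  $\Theta\Vdash_\Sg^{\cm'}t:a$ for some $\cm'$.
\item $\Theta\Vdash_\HH^{\cm}\Gen_a:T$ if and only if $\cm=\cg_a$,
  $\Theta=\varnothing$, and $T\in\In(a)$.
\item $\Theta\Vdash_\HH^{\cm}\Chk_a\pl t\dn$ if and only if $\cm=\ck_a+\cm'$ and
  $\Theta\Vdash_\HH^{\cm'}t:T$ for some $\cm'$ and some $T\in\Out(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $a$, where $n$ precedes $n+1$. In each case the counter is found
by adding the names contributed by the rules mentioned, and these sums are the
definitions of $\cg_a$ and $\ck_a$.
\begin{itemize}
\item \emph{Generators, $a=n$.} Use Lemma~\ref{lem:basic}(1,4) and the definition
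of $\In(n)$.

\item \emph{Generators, $a=[a_i\to b_i]_\iI$.} Invert \texttt{abs}. Each premise
selects one label $\ell_i$, and these labels occur nowhere else. So the typing is
balanced exactly when there is one premise for each $i$, coming from a balanced
typing of $\Chk_{a_i}\pl y;\Gen_{b_i}$.

In $\Sg$, we get $c=[c_i\to d_i]_\iI$, $\Theta\le\sum_i\Theta_i$, and
$\Theta_i,y:c_i\Vdash(\Chk_{a_i}\pl y;\Gen_{b_i}):d_i$. By (Seq) and the IH, the
last judgment holds if and only if $(\Theta_i,y:c_i)\le(y:a_i)$ and $b_i\le d_i$.
This gives $\Theta\le\varnothing$ and $a\le c$. For the converse, take
$\Theta_i=\varnothing$, $c_i=a_i$, $d_i=b_i$, and end with \texttt{sub}.

In $\HH$, (Seq) and the IH show that
$\Theta_i,y:U_i\Vdash(\Chk_{a_i}\pl y;\Gen_{b_i}):T_i$ holds if and only if
$\Theta_i=\varnothing$, $U_i\in\Out(a_i)$, and $T_i\in\In(b_i)$. This is the
definition of $\In(a)$.

\item \emph{Checkers, $a=\emp$.} This is the definition of $\dn$.

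\item \emph{Checkers, $a=0$.} Since $\Omega$ is untypable, only \texttt{if0}
applies. It requires $t:0$ in $\Sg$ and $t:[\tO]^{\na}$ in $\HH$. The branch
$\zero$ is closed and has an empty type.

\item \emph{Checkers, $a=n+1$.} Only \texttt{ifS} applies. In $\Sg$ its premises
give $t$ a type $j+1$ and require $\Theta_2,z:j\Vdash\Chk_n\pl z\dn$. By the IH,
this means $j=n$ and $\Theta_2\le\varnothing$. In $\HH$ they give $t$ a type
$[\tS(N)]^{\na}$ and require $\Theta_2,z:U\Vdash\Chk_n\pl z\dn$ with $U\lhd N$.
By the IH, this means $\Theta_2=\varnothing$ and $U=N\in\Out(n)$.

\item \emph{Checkers, $a=[a_i\to b_i]_\iI$ with $I\ne\varnothing$.} Write
$\Chk_a=(\lambda y.u)\,\square$.

In $\Sg$, inversion gives $\Theta\le\Theta_1+\Theta_2$ with
$\Theta_1,y:c\Vdash u\dn$ and $\Theta_2\Vdash t:c$. By (Seq) and the IH for
$b_i$, we have $(\Theta_1,y:c)\le\sum_i\Delta_i$ with
$\Delta_i\Vdash y\,\Gen_{a_i}:b_i$. By inversion and the IH for $a_i$, we have
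$\Delta_i\le(y:[c_i\to b_i])$ for some $c_i\ge a_i$, and therefore
$\Delta_i\le(y:[a_i\to b_i])$. Summing gives $\Theta_1\le\varnothing$ and
$c\le a$, so $\Theta\Vdash t:a$ by \texttt{sub}. Conversely, the IH gives
$y:[a_i\to b_i]\Vdash\Chk_{b_i}\pl{y\,\Gen_{a_i}}\dn$ for each $i$. So
$y:a\Vdash u\dn$ by (Seq), and we end with \texttt{abs} and \texttt{app}.

In $\HH$, the IH shows that $\Delta_i\Vdash\Chk_{b_i}\pl{y\,\Gen_{a_i}}\dn$ holds
if and only if $\Delta_i=(y:[U_i\to T_i]^{\ab})$ with $U_i\in\In^?(a_i)$ and
$T_i\in\Out(b_i)$. By (Seq), $\Theta_1,y:U\Vdash u\dn$ holds if and only if
$\Theta_1=\varnothing$ and $U\in\Out(a)$. As $U\ne\bot$, rule \texttt{app}
requires exactly $t:U$.\qedhere
\end{itemize}
\end{proof}

Next we supply the free variables. A context can bind a recursion variable only
by a fixed point around the hole. We let its first unfolding enter the hole, and
let the later unfoldings act as generators. With fresh labels, define
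\[
D_{x:c}=(\lambda x.\square)\,\Gen_c\qquad
D_{f:\fs{c_1,\dots,c_k}}=
\fix f{\ch(\ell_0.\,\square,\ \ell_1.\,\Gen_{c_1},\dots,\ell_k.\,\Gen_{c_k})}.
\]
Their overheads are $\cd_{x:c}=[\rB]+\cg_c$ and
$\cd_{f:\fs{c_1,\dots,c_k}}=(k+1)[\rF]+\sum_i\cg_{c_i}$.

\begin{lemma}[Binders]\label{lem:bind}
Let $\beta$ be an entry $x:c$ or $f:\fs{c_1,\dots,c_k}$ whose variable is not in
$\dom\,\Theta$, and let $D_\beta\pl u$ have pairwise distinct labels. Then
$\Theta\Vdash^{\cm}D_\beta\pl u\dn$ if and only if $\cm=\cd_\beta+\cm'$ and
$\Theta,\beta'\Vdash^{\cm'}u\dn$ for some $\cm'$ and $\beta'$, where:
\begin{enumerate}
\item in $\Sg$, $\beta'=\beta$;
\item in $\HH$, $\beta'$ is $x:U$ with $U\in\In^?(c)$, or respectively
  $f:\fs{R_1,\dots,R_k}$ with $R_i\in\In(c_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x:c$, invert \texttt{app} and \texttt{abs} and apply Lemma~\ref{lem:test} to
$\Gen_c$. In $\HH$ this gives the claim. In $\Sg$ it gives
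$\Theta_1,x:d\Vdash u\dn$ with $\Theta\le\Theta_1$ and $c\le d$, and \texttt{sub}
concludes.

For the recursion variable, let $q=D_\beta\pl u$. By inversion, a typing of $q$
comes from \texttt{fix}, whose first premise selects some $\ell_i$. Suppose
$i\ge1$. As $\Gen_{c_i}$ is closed, the family of $f$ is empty by relevance, and
there is no further premise. The counter is then $[\rF,\ell_i]$ plus a counter of
$\Gen_{c_i}$, so it does not contain $\ell_0$.

Hence a balanced typing of $q$ selects $\ell_0$ in its first premise. Each
further premise types $q$ and cannot select $\ell_0$ again, so it has the form
just described. Balance forces exactly one such premise for each $i\ge1$, with
balanced typings of $u$ and of each $\Gen_{c_i}$. By Lemma~\ref{lem:test}, in
$\HH$ these premises have empty environments and types $R_i\in\In(c_i)$. In $\Sg$
they have environments $\le\varnothing$ and types $d_i\ge c_i$, and \texttt{sub}
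replaces $f:\fs{d_i}_i$ by $f:\fs{c_i}_i$ in the typing of $u$.

In both cases, the converse assembles the same rules from the typing of $u$ and
the typings of the generators given by Lemma~\ref{lem:test}.
\end{proof}

An \defn{interface} $J=(X,\Theta,a)$ consists of a finite set $X$ of variables,
an environment $\Theta$ of $\Sg$ with $\dom\,\Theta\subseteq X$, and a type $a$.
Let $\beta_1,\dots,\beta_r$ be the entries of $\Theta$ at all the variables of
$X$, including the trivial entries. Put
\[
D_J=D_{\beta_1}\pl{\cdots D_{\beta_r}\pl{\Chk_a}\cdots},\qquad
\cd_J=\ck_a+\textstyle\sum_i\cd_{\beta_i}.
\]

It remains to enforce balance with the single label $\rC$. Let
$\ell_1,\dots,\ell_k$ now enumerate all the labels of $D_J$, and put
\[
e_j=2^k+2^{j-1},\qquad e=e_1+\dots+e_k=k2^k+2^k-1.
\]

\begin{lemma}[Weights]\label{lem:weights}
If $n_1,\dots,n_k\in\mathbb N$ and $\sum_jn_je_j=e$, then every $n_j$ is $1$.
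\end{lemma}
\begin{proof}
Since $e<(k+1)2^k$, we have $\sum_jn_j\le k$. The number $\sum_jn_j2^{j-1}$ is
congruent to $2^k-1$ modulo $2^k$, so it has at least $k$ ones in binary. A sum
of $r$ powers of two has at most $r$ ones, and has fewer if two summands are
equal. Hence $\sum_jn_j=k$ and no $n_j$ exceeds $1$.
\end{proof}

For $h\ge1$, the observer $O_{J,h}$ is obtained from $D_J$ by replacing,
recursively, each choice by
\[
u_1\oplus(u_2\oplus(\cdots\oplus(u_{he}\oplus\Omega)\cdots)).
\]
If the choice has a branch labelled $\ell_j$, that branch is placed at position
$he_j$. All other positions hold $\Omega$.

\begin{lemma}[Removal of Labels]\label{lem:labels}
Let $t$ be pure with $\fv(t)\subseteq X$. The costs of $O_{J,h}\pl t$ are exactly
the counters $\cn+h(\sum_jn_je_j)[\rC]$ such that $\cn$ is label-free and
$\cn+\sum_jn_j[\ell_j]$ is a cost of $D_J\pl t$.
\end{lemma}
\begin{proof}
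A typing of the displayed list is a typing of some $u_i$ with $i$ copies of $\rC$
added to the counter. Since $\Omega$ is untypable, $i=he_j$ for a label $\ell_j$
of the original choice. By induction on derivations, in each direction, the
typings of $O_{J,h}\pl t$ are therefore those of $D_J\pl t$ with each $\ell_j$ in
the counter replaced by $he_j$ copies of $\rC$. Now apply
Proposition~\ref{prop:closed} to both terms.
\end{proof}

\subsubsection{Soundness and Completeness for All Typings}

Put $O_J=O_{J,1}$ and $\co_J=\cd_J+e[\rC]$. Both are computed from $J$ alone,
independently of the term and of its counter.

\begin{theorem}[Exact Soundness and Completeness]\label{thm:main}
Let $J=(X,\Theta,a)$ be an interface, $t$ a pure term with $\fv(t)\subseteq X$,
and $\cm$ a label-free counter. The following are equivalent:
\begin{enumerate}
\item $\Theta\vdash_\Sg^{\cm}t:a$.
\item $\Delta\vdash_\HH^{\cm}t:T$ for some $\Delta\in\In(\Theta)$ and
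  $T\in\Out(a)$.
\item $O_J\pl t\Downarrow^{\cm+\co_J}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $h\ge1$ and let $\cn$ be label-free. By Lemmas~\ref{lem:labels}
and~\ref{lem:weights}, $\cn+he[\rC]$ is a cost of $O_{J,h}\pl t$ if and only if
$\cn+[\ell_1,\dots,\ell_k]$ is a cost of $D_J\pl t$. By
Proposition~\ref{prop:closed}, this is equivalent to $\Vdash^{\cn}D_J\pl t\dn$,
in either system. Apply Lemma~\ref{lem:bind} once for each variable of $X$, from
the outside in, and then Lemma~\ref{lem:test}. Since $t$ is pure, in $\Sg$ we
obtain
\begin{equation}\label{eq:key}
O_{J,h}\pl t\Downarrow^{\cn+he[\rC]}\iff
\cn=\cm'+\cd_J\text{ and }\Theta\vdash^{\cm'}_\Sg t:a\text{ for some }\cm'.
\end{equation}
In $\HH$ we obtain the same equivalence with condition (2), for $\cm'$, in place
of the judgment on the right. Here the entries of $\Delta$ outside $X$ are
trivial by relevance. Now take $h=1$ and $\cn=\cm+\cd_J$.
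\end{proof}

For $J=(\varnothing,\varnothing,\emp)$ we have $O_J=\square$ and $\co_J=\emp$.
Then $(2)\Leftrightarrow(3)$ is the tight theorem of~\cite{BKM24}, with the
nature of the value given by Proposition~\ref{prop:closed}.

\begin{example}
In~\cite{BKM24}, the value $t=\lambda x.\,x\,\zero$ illustrates an inexact
counter: it has a typing with counter $[\rB]$, although it does not reduce. In
$\Sg$ we have $\vdash^{[\rB]}t:[c\to\emp]$ with $c=[\emp\to\emp]$. The checker
$(\lambda y.\,y\,\Gen_c;\zero)\,\square$ has one label, and
$\co_J=4[\rB]+3[\rC]$. The program $O_J\pl t$ reaches $\zero$ with five
$\rB$-steps and three $\rC$-steps, as the theorem predicts.
\end{example}

\subsubsection{Full Abstraction of System $\Sg$}

A \defn{comparison} $\cm'\preceq\cm$ is any one of the following four relations:
\begin{itemize}
\item[(a)] $\cm'=\cm$;
\item[(b)] $\#\cm'=\#\cm$;
\item[(c)] $\cm'$ and $\cm$ contain $\rC$ equally often;
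\item[(d)] $\cm'$ and $\cm$ contain $\rC$ equally often, and $\#\cm'\le\#\cm$.
\end{itemize}
Under (b), only running time is observed. Relation (c) holds between any two
counters of pure terms, so it corresponds to inclusion of typings with the
counters erased. Relation (d) expresses that one term improves another.

\begin{theorem}[Full Abstraction]\label{thm:fa}
Let $t,s$ be pure terms, possibly open, and let $\preceq$ be a comparison. The
following are equivalent:
\begin{enumerate}
\item Whenever $\Theta\vdash_\Sg^{\cm}t:a$, we have $\Theta\vdash_\Sg^{\cm'}s:a$
  for some $\cm'\preceq\cm$.
\item For every observer $O$ that closes $t$ and $s$, whenever
  $O\pl t\Downarrow^{\cm}$, we have $O\pl s\Downarrow^{\cm'}$ for some
  $\cm'\preceq\cm$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$ Proposition~\ref{prop:closed} gives a derivation of
$\vdash^{\cm}_\Sg O\pl t:\emp$. Replace each maximal subderivation for the
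plugged occurrence of $t$ by the derivation for $s$ given by (1), and change the
other subjects accordingly. Environments and types are unchanged, so all rules
remain valid. Each comparison is reflexive and closed under sums, so we obtain
$\vdash^{\cm'}_\Sg O\pl s:\emp$ with $\cm'\preceq\cm$. Apply
Proposition~\ref{prop:closed} again.

$(2\Rightarrow1)$ Let $\Theta\vdash_\Sg^{\cm}t:a$, and let $J=(X,\Theta,a)$ with
$X=\dom\,\Theta\cup\fv(t)\cup\fv(s)$.
\begin{itemize}
\item \emph{Comparisons (a), (c), (d).} By Theorem~\ref{thm:main}, $\cm+\co_J$ is
a cost of $O_J\pl t$. The related cost of $O_J\pl s$ contains $\rC$ exactly $e$
times. By~\eqref{eq:key}, it equals $\cm'+\co_J$ with
$\Theta\vdash_\Sg^{\cm'}s:a$. Cancelling $\co_J$ gives $\cm'\preceq\cm$.

\item \emph{Comparison (b).} We must prevent $s$ from making up for missing
choices by steps of its own. By Lemma~\ref{lem:dec}, and because $s$ is pure, a
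leftmost evaluation of $D_J\pl s$ to a value is determined by its sequence of
labels. By Proposition~\ref{prop:closed}, $D_J\pl s$ thus has only finitely many
costs with at most $e$ occurrences of labels. Let $M$ bound their lengths, let
$l=\#(\cm+\cd_J)$, and choose $h>\max(M,l)$.

By~\eqref{eq:key}, $O_{J,h}\pl t$ has a cost of length $l+he$, and hence so does
$O_{J,h}\pl s$. Lemma~\ref{lem:labels} gives a cost $\cn+\sum_jn_j[\ell_j]$ of
$D_J\pl s$ with
\[
\#\cn+h\textstyle\sum_jn_je_j=l+he.
\]
As $l<h$, we have $\sum_jn_j\le\sum_jn_je_j\le e$, so $\#\cn\le M<h$. Division
with remainder by $h$ now gives $\#\cn=l$ and $\sum_jn_je_j=e$.
By~\eqref{eq:key}, $\cn=\cm'+\cd_J$ with $\Theta\vdash_\Sg^{\cm'}s:a$, and
$\#\cm'=\#\cm$.\qedhere
\end{itemize}
\end{proof}

By Theorem~\ref{thm:main}, condition (1) can also be read in $\HH$, through $\In$
and $\Out$. Two examples show that both this grouping of typings and the use of
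choice are needed.

\begin{example}[$\HH$ is not fully abstract]\label{ex:H}
Let
\[
t=\ifz x{\ifz x\zero z\Omega}z\Omega,\qquad s=\ifz x{\ifz\zero\zero z\Omega}z\Omega.
\]
In $\Sg$, both terms have exactly the typings with environment $\Theta\le(x:0)$,
type $a\ge0$, and counter $[\rZ,\rZ]$. So no observer separates them. In $\HH$,
the environment $x:[\tO,\tO]^{\na}$ types $t$ but not $s$. Thus single judgments
of $\HH$ cannot in general be characterized by costs.
\end{example}

\begin{example}[Choice is needed]\label{ex:choice}
Let $s=\lambda x.\Omega$ and
\[
t=\lambda x.\,\ifz{x\,\zero}{\ifz{x\,\zero}\Omega z\zero}z\Omega.
\]
Then $t$ has type $[[\emp\to0,\ \emp\to1]\to0]$ and $s$ does not. If $v$ is pure,
both copies of $v\,\zero$ evaluate in the same way, so neither $t\,v$ nor $s\,v$
reaches a value. In a pure context, a leftmost evaluation to a value therefore
never applies a copy of the plugged term. The same steps are possible with the
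other term plugged in, so $t$ and $s$ have the same costs in all pure contexts.
\end{example}

\section{Inhabitation in System $\HH$}\label{sec:inh}

The typing in Example~\ref{ex:choice} makes an assumption that no pure term
satisfies. This leads to the inhabitation problem, which we solve for the
original system. In this section all terms are pure and all judgments are in
$\HH$.

A \defn{goal} is a pair $(\Theta,T)$. A term $t$ \defn{inhabits} it if
$\Theta\vdash^{\cm}t:T$ for some $\cm$. Rule \texttt{abs} types one body several
times, possibly along different branches of its conditionals. We therefore work
with finite lists of goals, to be inhabited by a single term. The \defn{weight}
of a goal is the number of occurrences of $\to$, $\tO$, and $\tS$ in it, plus the
cardinalities of its families.

Open reduction does not quite preserve goals. The term $y;\zero$ is typable under
$y:\emp^{\na}$, but its reduct $\zero$ is not. The next lemma, proved in
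Appendix~\ref{app:inh}, says that nothing else can go wrong.

\begin{lemma}[Open Subject Reduction]\label{lem:open}\leavevmode
\begin{enumerate}
\item Let $\Theta\vdash^{\cm}L\pl r:T$. There are $R$, $\Theta=\Theta_1+\Theta_2$,
  and $\cm=\cm_1+\cm_2$ such that $\Theta_1\vdash^{\cm_1}r:R$, and such that
  $\Delta\vdash^{\cn}r'\!:R$ implies $\Delta+\Theta_2\vdash^{\cn+\cm_2}L\pl{r'}:T$
  whenever $\Delta+\Theta_2$ is defined.
\item Consider a leftmost step from $t$ to $t'$. Each typing
  $\Theta\vdash^{\cm}t:T$ yields a typing $\Theta'\vdash^{\cm'}t':T$ with
  $\#\cm'<\#\cm$. Either $\Theta=\Theta'$ for all typings of $t$, or there is one
  variable $y$ such that, for all typings of $t$, $\Theta=\Theta'+(y:\emp^\nu)$
  for some $\nu$.
\end{enumerate}
\end{lemma}

For a bound $\delta\in\mathbb N$, the \defn{canonical terms} $P$ are given by:
\begin{align*}
V&::=\su^j(\zero)\mid\su^j(x)\mid\lambda x.P&&(0\le j\le\delta)\\
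Q&::=V\mid(\lambda z.P)\,(x\,V)\mid(\lambda z.P)\,f\mid\ifz x{P}z{P'}\\
P&::=y_1;\dots;y_k;Q&&(k\ge0,\ y_i\text{ pairwise distinct})
\end{align*}
The \defn{prefix} $y_1,\dots,y_k$ restores the assumptions lost by reduction.

\begin{lemma}[Canonical Inhabitants]\label{lem:canon}
If $t$ inhabits a list of goals, each of weight at most $\delta$, then so does
some canonical term. If $t$ is a value, that term can be chosen of the form $V$.
\end{lemma}
\begin{proof}
Fix a derivation for each goal. We use lexicographic induction on the total
weight and the total length of the counters. The empty list is inhabited by
$\zero$, so assume that the list is not empty. No goal constructed below is
heavier than the goal it comes from. We follow Lemma~\ref{lem:dec}. Errors are
excluded by Lemmas~\ref{lem:open}(1) and~\ref{lem:basic}(4).
\begin{itemize}
\item $t=\su^j(r)$, with $r$ a value variable or $\zero$. If $j\le\delta$, take
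$t$. Otherwise read each derivation upwards. Rule \texttt{succ} lowers the weight
of a non-empty multitype and keeps an empty one empty. So $\su^{j-\delta}(r)$ and
$r$ both receive $\emp^{\na}$, in the same environment. Take $\su^\delta(r)$.

\item $t=\lambda x.s$. The premises of all the final \texttt{abs} rules form a
list inhabited by $s$. It is empty or has smaller total weight, so it has a
canonical inhabitant $P$. Take $\lambda x.P$.

\item $t=L\pl r$ with $r$ a redex. Lemma~\ref{lem:open}(2) gives goals
$(\Theta',T)$ for the reduct, with the same weights and shorter counters. The IH
gives an inhabitant $P$. If the environments are unchanged, take $P$. Otherwise
let $y$ be the variable given by that lemma. Some $\Theta'$ has $y$ outside its
domain, so $y$ is not in the prefix of $P$. Take $y;P$.

\item $t=L\pl{x\,w}$. Let $z$ be fresh. By Lemma~\ref{lem:open}(1), each goal has
$\Theta=(x:[U\to R]^{\ab})+\Theta_1+\Theta_2$, with $\Theta_1\vdash w:R'$,
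$U\lhd R'$, and $\Theta_2,z:R\vdash L\pl z:T$. The weights of these two new goals
add up to the old weight minus one. The IH gives $V$ for the list of goals of
$w$, and $P$ for that of $L\pl z$. Take $(\lambda z.P)\,(x\,V)$.

\item $t=L\pl f$. Similarly, $\Theta=(f:\fs R)+\Theta_2$ with
$\Theta_2,z:R\vdash L\pl z:T$, and the weight drops by one. The IH gives $P$.
Take $(\lambda z.P)\,f$.

\item $t=L\pl{\ifz xszu}$, with $z$ fresh. By Lemma~\ref{lem:open}(1), each goal
is of one of two kinds. In the first, $\Theta=(x:[\tO]^{\na})+\Theta'$ and
$\Theta'\vdash L\pl s:T$. In the second, $\Theta=(x:[\tS(N)]^{\na})+\Theta'$ and
$\Theta',z:U\vdash L\pl u:T$ with $U\lhd N$. The weight drops by one in both. The
IH gives $P$ for the list arising from the first kind, and $P'$ for the second.
Take $\ifz xPz{P'}$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Small Inhabitants]\label{lem:small}
An inhabited list of goals of total size $n$ has an inhabitant without fixed
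points and with $O(n^2)$ constructors, whose derivations have size polynomial in
$n$.
\end{lemma}
\begin{proof}
Take a canonical inhabitant with $\delta=n$, and a derivation for a goal of
weight $\omega$. Call a judgment \emph{main} if its subject is an occurrence of
$Q$ or $V$ in the grammar above. The main judgments form a tree. Crossing a
prefix preserves the weight, because its variables receive empty multitypes.

A main judgment for $(\lambda z.P)\,(x\,V)$ has two children, whose total weight
is one less than its own. One for $(\lambda z.P)\,f$ or for a conditional has one
child, of weight one less. One for an abstraction with $k$ premises has $k$
children, of total weight $k$ less. The others are leaves. By induction, the tree
has at most $2\omega+1$ nodes and depth at most $\omega$.

Each level adds at most one variable, so all domains have $O(n)$ variables. The
variables of a typed prefix are distinct and belong to the domain. Hence each
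main judgment accounts for $O(n)$ rules, including its prefix and its successors.
All the derivations together thus have $O(n^2)$ rules, and each judgment has
weight $O(n)$.

Finally, replace by $\zero$ every maximal subterm occurrence that is not the
subject of a judgment in any of the derivations. Such a subterm is a body of an
abstraction or a branch of a conditional that no rule examines, so the
derivations remain valid. The term now has $O(n^2)$ constructors, and each
judgment has polynomial size.
\end{proof}

Every free variable of this last term is typed by an axiom. So the term is closed
if the environments are empty.

\begin{theorem}[Complexity of Inhabitation]\label{thm:inh}
Deciding whether a finite list of goals has a common inhabitant in $\HH$ is
NP-complete. The problem is already NP-hard for one goal with an empty
environment.
\end{theorem}
\begin{proof}
For membership in NP, guess the term and the derivations of
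Lemma~\ref{lem:small}. Each rule can be checked in polynomial time, comparing
nested multisets by sorting them recursively.

For hardness we reduce from 3-\textsc{Partition}. An instance consists of
positive integers $s_1,\dots,s_{3k},M$ with $\sum_js_j=kM$ and $M/4<s_j<M/2$. The
question is whether the $s_j$ can be divided into $k$ classes of sum $M$. This is
NP-complete even when the numbers are written in unary~\cite{GJ79}.

Let $\varepsilon=\emp^{\na}$, and let $N_s$ consist of $s$ copies of $\tO$ and
$s$ copies of $\tS(\varepsilon)$. Consider the goal $(\Theta_0,\varepsilon)$,
where
\[
\Theta_0=x:[N_{s_j}\to\varepsilon]^{\ab}_{1\le j\le3k},\ y_1:N_M,\ \dots,\ y_k:N_M.
\]
If a solution puts $s_j$ in class $\varphi(j)$, then
$x\,y_{\varphi(1)};\dots;x\,y_{\varphi(3k)};\zero$ inhabits this goal.

For the converse, let $K\subseteq\{1,\dots,3k\}$. Call $\Theta$ a
\emph{$K$-environment} if all its families are empty, if
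$\Theta(x)=[N_{s_j}\to\varepsilon]^{\ab}_{j\in K}$ (or $\bot$ when $K$ is empty),
and if each other entry is $\bot$ or a $\na$-multitype made of copies of $\tO$
and $\tS(\varepsilon)$. We claim that if such a $\Theta$ gives a canonical term
the type $\varepsilon$, then there is a map $\varphi$ from $K$ to variables with
\[
\textstyle\sum_{\varphi(j)=y}s_j\le\text{the number of copies of $\tO$ in }\Theta(y)
\qquad\text{for every }y\ne x,
\]
and with $x$ outside its image. The proof is by induction on the canonical term.
\begin{itemize}
\item A value of type $\varepsilon$ has environment $\varnothing$ or
$y:\varepsilon$, so $K$ is empty. The case $(\lambda z.P)\,f$ is impossible.
\item For a term $y;P$, and for a conditional with typed branch $P$, the term $P$
has type $\varepsilon$ in a $K$-environment where no variable has gained a copy
of $\tO$. Indeed, a variable bound by the conditional has entry $\varepsilon$ or
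$\bot$. Use the IH.
\item In $(\lambda z.P)\,(x'\,V)$ we must have $x'=x$, used at
$N_{s_j}\to\varepsilon$ for some $j\in K$. The multitype $N_{s_j}$ contains both
$\tO$ and $\tS(\varepsilon)$, so $V$ is not $\zero$, a successor, or an
abstraction. Hence $V$ is a variable $y\ne x$. Then $P$ has type $\varepsilon$ in
a $(K\setminus\{j\})$-environment where $y$ has lost $s_j$ copies of $\tO$ and
$z$ has none. Extend the map given by the IH with $\varphi(j)=y$.
\end{itemize}
If $(\Theta_0,\varepsilon)$ is inhabited, Lemma~\ref{lem:canon} and the claim
distribute the $s_j$ among $y_1,\dots,y_k$, with sum at most $M$ at each. The
total is $kM$, so each sum is $M$.

It remains to empty the environment. The goal $((\Theta,y:R),T)$ is inhabited if
and only if $(\Theta,[R\to T]^{\ab})$ is: pass from $t$ to $\lambda y.t$ in one
direction, and to $t\,y$ in the other. Apply this $k+1$ times.
\end{proof}

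\section{Conclusions}

Every counter of $\Sg$ is the exact cost of an experiment, up to a known
constant, and tight derivations correspond to the experiment with the empty
context. These experiments determine the costs of a term under all observers.
Grouped through $\In$ and $\Out$, the typings of $\HH$ carry the same
information. Inhabitation in $\HH$ is NP-complete, and inhabitants never need
recursion.

We have not characterized cost equivalence in pure contexts, which is strictly
coarser by Example~\ref{ex:choice}. Nor have we characterized the improvement
preorder that compares lengths by $\le$ without fixing the number of choices.
Finally, our observers have size exponential in the number of arrows of the
interface, and we do not know whether polynomial size suffices.

\appendix
\section*{Technical Appendix}

\section{Omitted proofs of Section~\ref{sec:types}}\label{app:types}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]\leavevmode
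\begin{enumerate}
\item By induction on the derivation. Only \texttt{ch} introduces a label. Only
\texttt{sub} can give an entry to a variable that is not free. That rule
preserves the cardinalities of families, and the set of types $\le\emp$, which
consists of $\emp$ and the numbers, is closed downwards and under defined sums.
Deleting the variable throughout the derivation preserves every rule.

\item Argue one variable at a time. For families, and for sums of multisets, take
the union of the matchings that witness $\le$. Otherwise the sum is a number $n$,
and all summands lie in $\{n,\emp\}$. So do all types above them, and the sum of
those is $n$ or $\emp$.

\item By transitivity, the final instances of \texttt{sub} merge into one. For
\texttt{if0}, \texttt{ifS}, \texttt{fix}, and \texttt{ch}, move $a'\le a$ to the
premise that provides the type $a'$. For \texttt{app}, use
$[b\to a']\le[b\to a]$ on the first premise. For \texttt{abs}, we have
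$a'=[a_i'\to b_i']_i$ and $a=[a_i\to b_i]_i$ with $a_i\le a_i'$ and
$b_i'\le b_i$. Rule \texttt{sub} turns each premise
$\Theta_i,x:a_i'\vdash s:b_i'$ into $\Theta_i,x:a_i\vdash s:b_i$.

\item Any typing of the term $f$ gives $f$ a family with one element. So every
derivation for $\Omega$ contains a smaller one, and none exists. The claim on
numerals follows by induction on $n$. For errors, note that $\zero$ and
successors never have a type containing an arrow, and that abstractions never
have a number or a $\na$-multitype as their type.

\item By inversion, an abstraction has an empty type exactly through \texttt{abs}
without premises. For numerals use item 4 and, in $\HH$, rules \texttt{zero} and
\texttt{succ} with $I=\varnothing$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Every closed value has the unit type, and only with the empty counter. This
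settles the case $I=\varnothing$ and lets us discard unit summands. By inversion,
a typing of $\lambda x.t$ in the empty environment amounts to a list of typings
$x:U\vdash t:T$, one for each arrow $U\to T$, with the counters added. Such lists
can be partitioned and concatenated.

Numerals have empty counters. In $\Sg$, a sum lies in $\{n,\emp\}$ if and only if
all its summands do. In $\HH$ we use induction on the numeral. The types of
$\zero$ are all the multisets of copies of $\tO$. The multitype
$[\tS(N_j)]^{\na}_j$ types $\num{n+1}$ if and only if $\sum_jN_j$ types $\num n$.
By the IH, this holds if and only if each $N_j$ types $\num n$. The last
condition is preserved by partitions and by unions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:subst}]
$(\Leftarrow)$ By induction on the derivation for $t$.
\begin{itemize}
\item For the axiom of the substituted variable, use the given typing of $v$ or
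$q$.
\item For any other axiom, $U$ is the unit and $\cm_2=\emp$, or the family is
empty. Keep the axiom.
\item For \texttt{sub}, the premise assigns larger types to the substituted
variable. Apply \texttt{sub} to the typings of $v$ or $q$, then the IH, then
\texttt{sub} again.
\item For every other rule, the entry of the substituted variable is the sum of
its entries in the premises. Split the typing of $v$ accordingly by
Lemma~\ref{lem:split}, or partition the typings of $q$. Apply the IH to each
premise and reapply the rule. Since $v$ and $q$ are typed in the empty
environment, no other entry changes.
\end{itemize}

$(\Rightarrow)$ By induction on the derivation for the substituted term.
\begin{itemize}
\item Suppose that $t$ is the substituted variable. By relevance, $v$ or $q$ has
type $T$ and counter $\cm$ in the empty environment, and $\Theta=\varnothing$ in
$\HH$, or $\Theta\le\varnothing$ in $\Sg$. Type $t$ by \texttt{var} or
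\texttt{rec}, followed in $\Sg$ by \texttt{sub}.
\item Otherwise, if the last rule is \texttt{sub}, the substituted variable is
also outside the domain of its premise. Apply the IH and then \texttt{sub}.
\item Otherwise the last rule is one for the head constructor of $t$. Each
premise types the result of the substitution in an immediate subterm of $t$ or,
for \texttt{fix}, in $t$ itself. Apply the IH to each premise. Merge the typings
of $v$ by Lemma~\ref{lem:split}, which also shows that the entries for $x$ can be
added, or collect the typings of $q$. Then reapply the rule. This includes rules
without premises.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sr}]
By induction on $E$. Suppose $E\ne\square$. By inversion, a typing of either term
comes from a rule for the head constructor of $E$, possibly followed by
\texttt{sub}. Exactly one premise types the subterm containing the hole, and its
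environment is empty. Apply the IH to it and reapply the rules. For $E=\square$,
invert the typing of $r$.
\begin{itemize}
\item A typing of $(\lambda x.t)\,v$ amounts to $x:U\vdash^{\cm_1}t:T$ and
$\vdash^{\cm_2}v:U$, with $\cm=[\rB]+\cm_1+\cm_2$. Apply
Lemma~\ref{lem:subst}(1).
\item For $\ifz\zero sxu$, only \texttt{if0} applies. Its first premise is
derivable, and only with the empty counter.
\item For $\ifz{\num{n+1}}sxu$, only \texttt{ifS} applies. In $\HH$ its premises
amount to $\vdash\num n:U$ and $x:U\vdash^{\cm'}u:T$, and
Lemma~\ref{lem:subst}(1) applies. In $\Sg$ they amount to $x:n\vdash^{\cm'}u:T$.
Lemma~\ref{lem:subst}(1) allows this or $x:\emp\vdash^{\cm'}u:T$, and the latter
implies the former by \texttt{sub}.
\item For $\fix ft$, the premises of \texttt{fix} are the right-hand side of
Lemma~\ref{lem:subst}(2), with $q=\fix ft$.
\item For a choice, the claim is rule \texttt{ch}.\qedhere
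\end{itemize}
\end{proof}

\section{Omitted proofs of Section~\ref{sec:inh}}\label{app:inh}

\begin{proof}[Proof of Lemma~\ref{lem:open}]
Item 1 is by induction on $L$. Each rule for a constructor of $L$ has exactly one
premise for the subterm containing the hole, binds no variable in it, and adds up
environments and counters.

By item 1, it suffices to prove item 2 for a root step. The case $\rZ$ is
immediate. For the others we use the following observation. Take a derivation of
$\Theta,x:U\vdash u:T$ whose axioms for $x$ have types $R_1,\dots,R_k$. Then
$U=\sum_iR_i$, which is $\bot$ if $k=0$. Suppose that $\Delta_i\vdash q:R_i$ for
each $i$, and that $\Theta+\sum_i\Delta_i$ is defined. Replacing the axioms by
these derivations gives
\[
\Theta+\textstyle\sum_i\Delta_i\vdash u\sub xq:T,
\]
with the counters added. This follows by induction on the derivation: bound
variables are not free in $q$, and every part of a defined sum is defined. The
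same holds for a recursion variable with family $\fs{R_1,\dots,R_k}$, which
settles the case $\rF$ with an unchanged environment.

A step $\rB$ or $\rS$ substitutes a value $w$ for $x$ in some $u$. A typing of
the redex provides $\Theta,x:U\vdash u:T$ and $\Delta\vdash w:R$, with $U\lhd R$.
It remains to split the typing of $w$ along $U=R_1+\dots+R_k$.
\begin{itemize}
\item Suppose $k\ge1$, so that $R=\sum_iR_i$. We show by induction on $w$ that
there are typings $\Delta_i\vdash w:R_i$ whose environments and counters add up
to the given ones. For an abstraction, partition the premises. For $\zero$ or a
variable, use one axiom for each $i$. For $\su(p)$, write
$R_i=[\tS(N_j)]^{\na}_{j\in I_i}$, split the typing of $p$ into the $k$ types
$\sum_{j\in I_i}N_j$, and apply \texttt{succ} to each. So the reduct has the same
environment as the redex.
\item Suppose $k=0$, so that $R$ is empty. The typing of $w$ has an empty
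counter. If $w$ is an abstraction or a numeral, then $\Delta=\varnothing$. If
$w=\su^j(y)$, then $\Delta=(y:\emp^\nu)$ for some $\nu$.
\end{itemize}
Thus environments are always preserved if $w$ is an abstraction or a numeral. If
$w=\su^j(y)$, the second alternative of the statement holds with this $y$.
Indeed, when $k\ge1$ the variable $y$ is in the domain, and adding the empty
multitype of its nature changes nothing. In every case the counter loses the name
of the step.
\end{proof}

\end{document}
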